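\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{pxfonts}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\KMO}{\mathsf{KMO_x}}
\newcommand{\KMOo}{\mathsf{KMO^0_x}}
\newcommand{\VMO}{\mathsf{VMO_x}}
\newcommand{\DMO}{\mathsf{DMO_x}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\osc}{osc}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
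\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Boundary estimates without regularity in time]
{Boundary $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for parabolic systems without regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for parabolic systems in divergence, non-divergence, and double divergence form whose coefficients are merely measurable in time. We bound $Du$, $D^2u$, and $u$, respectively, at almost every point, uniformly up to the boundary, in terms of the Dini integrals of the spatial $L^1$ mean oscillations at that point. When these integrals converge uniformly, we obtain a continuous gradient in the first case, and necessary and sufficient conditions for continuity up to the boundary in the other two. This removes the Dini condition in time from the boundary theorems of Dong, Escauriaza, and Kim, and replaces their condition in space by a weaker one, which is optimal among regular majorants of the mean oscillation. For double divergence systems it gives a maximum principle of Agmon--Miranda type in time-varying $C^{1,Dini}$ domains.
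\end{abstract}
\maketitle

\section{Introduction}
Dong, Escauriaza, and Kim \cite{DEK} proved $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ regularity up to the boundary for parabolic equations in divergence form, in non-divergence form, and for the adjoints of the latter, extending the elliptic theory of \cite{DK17,DEK18}. Dini mean oscillation in the space variables suffices for their interior results and for the divergence form. At the lateral boundary, their other two theorems require Dini mean oscillation in $(t,x)$ jointly. We show that this requirement can be dropped, and we also weaken the hypothesis in the space variables in all three theorems.

We consider the operators
\begin{align*}
Pu&=\partial_tu-D_i(a^{ij}D_ju+b^iu)+c^iD_iu+du,\\
\cP u&=\partial_tu-a^{ij}D_{ij}u+b^iD_iu+cu,\\
\cP^*u&=-\partial_tu-D_{ij}(a^{ij}u)-D_i(b^iu)+cu,
\end{align*}
acting on $\bR^m$-valued functions of $(t,x)\in\bR\times\bR^n$, where $m,n\ge1$. Repeated indices are summed. The coefficients are measurable real $m\times m$ matrices, and $\bA=(a^{ij})$ satisfies the Legendre--Hadamard condition
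\begin{equation}\label{LH}
\xi_i\xi_j\,a^{ij}\vartheta\cdot\vartheta\ge\lambda\abs{\xi}^2\abs{\vartheta}^2\quad(\xi\in\bR^n,\ \vartheta\in\bR^m),\qquad \abs{a^{ij}}\le\lambda^{-1}.
\end{equation}
For $X=(t,x)$ and $Y=(s,y)$ put $\abs{X-Y}=\max(\abs{t-s}^{1/2},\abs{x-y})$ and $C_r(X)=\{Y:\abs{X-Y}<r\}$.

Let $\Omega_T=(0,T)\times\Omega$. We call $\cD$ a \emph{$C^{1,Dini}$ domain} if $\cD=\{(t,\Phi(t,x)):(t,x)\in\Omega_T\}$, where $\Omega$ is smooth and bounded, the maps $\Phi(t,\cdot)$, $t\in\bR$, are uniformly bi-Lipschitz homeomorphisms of $\bR^n$, and
\begin{equation}\label{Phi}
\abs{\Phi(Y)-\Phi(X)-D\Phi(X)(y-x)}\le\abs{X-Y}\,\varrho(\abs{X-Y})\quad\text{for }\abs{X-Y}\le1,
\end{equation}
with a concave modulus $\varrho$ satisfying $\int_0^1\varrho(r)\,dr/r<\infty$. Every cylinder over a bounded domain with $C^{1,Dini}$ boundary is of this form, because such a boundary is a graph over a nearby smooth hypersurface along a smooth transversal vector field. We write $\cD(t)$ for the section at time $t$ and $\rho(X)$ for the distance from $x$ to $\partial\cD(t)$. The closed sets $\partial_p^-\cD$ and $\partial_p^+\cD$ consist of the lateral boundary together with the bottom and the top, respectively.

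For a bounded function $g$ on $\cD$ and $X\in\bR^{n+1}$, set
\[
\omega_g(X,r)=\frac1{r^{n+2}}\int_{t-r^2}^{t+r^2}\Bigl(\inf_q\int_{B_r(x)\cap\cD(s)}\abs{g(s,y)-q}\,dy\Bigr)ds,\qquad
I_g(X,\delta)=\int_0^\delta\omega_g(X,r)\frac{dr}r,
\]
and $I_g(X)=I_g(X,1)$. These quantities vanish if $g$ depends only on $t$. As usual, $g\in\VMO$ means that $\sup_X\omega_g(X,r)\to0$ as $r\to0$. The condition $\DMO$ of \cite{DEK} is $\int_0^1\sup_X\omega_g(X,r)\,dr/r<\infty$. We take the supremum outside the integral, as in the definition of the Kato class, and write
\begin{align*}
g\in\KMO\quad&\text{if}\quad \norm{g}_{\KMO}:=\norm{g}_{L^\infty}+\sup_XI_g(X)<\infty,\\
g\in\KMOo\quad&\text{if, in addition,}\quad\lim_{\delta\to0}\sup_XI_g(X,\delta)=0.
\end{align*}
Then $\DMO\cap L^\infty\subset\KMOo\subset\KMO\cap\VMO$. For $g\in\KMOo$, the function $\sup_X\omega_g(X,r)$ may tend to zero arbitrarily slowly; see Section~\ref{sec:ex}.

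For the lower order terms we use the kernels
\begin{equation}\label{kato}
\frac{\min(\rho(Y),\abs{X-Y})}{\abs{X-Y}^{n+2}},\qquad
\frac{\min(\rho(X),\abs{X-Y})}{\abs{X-Y}^{n+2}},\qquad
\frac{\min(\rho(X),\abs{X-Y})}{\abs{X-Y}^{n+1}}.
\end{equation}
A function $f$ belongs to $\sK$, $\sK_1^*$, or $\sK_2^*$ if the integral of $\abs{f(Y)}$ against the first, second, or third kernel over $\cD\cap C_\delta(X)$ tends to $0$ with $\delta$, uniformly in $X\in\cD$. Its norm is the supremum in $X$ of the integral over $\cD$. The classes $\sK$ and $\sK_1^*$ contain the Lorentz space $L^{n+2,1}$, and $\sK_2^*$ contains $L^{(n+2)/2,1}$.

Here are our main results. The constant $N$ depends only on $n$, $m$, $\lambda$, the domain, and the norms and moduli of the coefficients in the classes assumed. We write $u\in\mathring C^{1/2,1}(\overline\cD)$ if $Du$ is continuous on $\overline\cD$ and $u(Y)-u(X)-Du(X)(y-x)=o(\abs{X-Y})$ uniformly on $\overline\cD$.

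\begin{theorem}\label{thm-d}
Let $\cD$ be a $C^{1,Dini}$ domain, $\bA\in\KMO\cap\VMO$, $\vec b,\vec g\in\KMO$, and $\vec c,d,f\in\sK$. There is exactly one $u\in C(\overline\cD)$ with $Du\in L^\infty$ such that
\[
Pu=\dv\vec g+f\ \text{ in }\cD,\qquad u=0\ \text{ on }\partial_p^-\cD,
\]
and $\norm{u}_{C^{1/2,1}(\cD)}\le N(\norm{\vec g}_{\KMO}+\norm{f}_{\sK})$. If $\bA,\vec b,\vec g\in\KMOo$, then $u\in\mathring C^{1/2,1}(\overline\cD)$.
\end{theorem}

We say that a bounded function $u$ has \emph{trace} $h$ on a part of $\partial\cD$ if
\[
\lim_{r\to0}\fint_{C_r(X)\cap\cD}\abs{u-h(X)}=0
\]
for almost every $X$ in that part. The measure is $d\sigma\,dt$ on the lateral boundary and $dx$ on the top and bottom. Functions in $\KMOo$ have lateral traces (Lemma~\ref{lem-trace}).

\begin{theorem}\label{thm-nd}
Let $\Omega$ be bounded with $C^{2,Dini}$ boundary, $\bA\in\KMO\cap\VMO$, and $\vec b,c,g\in\KMO$. The solution $u\in W^{1,2}_2(\Omega_T)$ of
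\[
\cP u=g\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\partial_p^-\Omega_T
\]
satisfies
\begin{equation}\label{W12}
\norm{\partial_tu}_{L^\infty(\Omega_T)}+\norm{D^2u}_{L^\infty(\Omega_T)}\le N\norm{g}_{\KMO}.
\end{equation}
If $\bA,\vec b,c,g\in\KMOo$, then the following also hold.
\begin{enumerate}[(i)]
\item $D^2u$ is continuous on $[0,T]\times\Omega$. If $\xi$ is a continuous vector field on $\overline\Omega$ tangent to $\partial\Omega$, then $\xi^jD_{ij}u$ is continuous on $\overline{\Omega_T}$.
\item $D^2u$ has a lateral trace $H$, which is determined by {\rm(i)} and the identity of traces $a^{ij}H_{ij}=b^iD_iu-g$. We have $D^2u\in C(\overline{\Omega_T})$ if and only if $H$ is continuous on $[0,T]\times\partial\Omega$ and vanishes for $t=0$.
\item If the coefficients are continuous on $\overline{\Omega_T}$, then $u\in C^{1,2}(\overline{\Omega_T})$ if and only if $g\in C(\overline{\Omega_T})$ and $g=0$ on $\{0\}\times\partial\Omega$.
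\end{enumerate}
\end{theorem}

For $u_t-u_{xx}=g(t)$ on an interval, $H=-g(t)$. Thus boundedness in \eqref{W12} cannot be improved to continuity in general. For the adjoint operator we prescribe the trace of the solution itself.

\begin{theorem}\label{thm-adj}
Let $\cD$ be a $C^{1,Dini}$ domain, $\bA,\mathbf g\in\KMOo$, $\vec b\in\sK_1^*$, and $c,f\in\sK_2^*$. For every $h\in L^\infty(\partial_p^+\cD)$ there is exactly one bounded distributional solution of
\[
\cP^*u=D_{ij}g^{ij}+f\ \text{ in }\cD
\]
with trace $h$ on $\partial_p^+\cD$. It is continuous on $\overline\cD\setminus\partial_p^+\cD$, and
\[
\norm{u}_{L^\infty(\cD)}\le N\bigl(\norm{h}_{L^\infty}+\norm{\mathbf g}_{\KMO}+\norm{f}_{\sK_2^*}\bigr).
\]
Moreover, $u\in C(\overline\cD)$ if and only if $h$ is continuous.
\end{theorem}

Continuity is always understood after a change on a null set. The three theorems contain the boundary assertions of \cite[Theorems 1.1, 1.2, and 1.4]{DEK}; see Remark~\ref{rem-same}. They rest on an estimate in which the Dini integrals are taken at a single point.

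\begin{theorem}\label{thm-pt}
Let $\Omega$ be smooth and bounded, let $\bA\in\VMO$, let the lower order coefficients vanish, and let $g$ be bounded. For $k=2,1,0$, let $u$ be the solution in $\Omega_T$ of $\cP u=g$, $Pu=D_ig^i$, $\cP^*u=D_{ij}g^{ij}$, respectively, with zero boundary data in the sense of Section~\ref{sec:not}. Then
\[
\abs{D^ku(X)}\le Ne^{NI_{\bA}(X)}\bigl(\norm{g}_{L^\infty}+I_g(X)\bigr)\quad\text{for a.e. }X\in\Omega_T,
\]
the right-hand side being $+\infty$ when one of the integrals diverges.
\end{theorem}

The classes $\KMO$ and $\KMOo$ are the exact thresholds for boundedness and continuity, in the following sense.

\begin{theorem}\label{thm-sharp}
Let $\mu:\bR^{n+1}\times(0,\infty)\to(0,1]$ be continuous. Assume that, for some $\alpha\in(0,1)$ and $N_0$,
\begin{equation}\label{gauge}
N_0^{-1}(r/R)^\alpha\le\frac{\mu(Y,r)}{\mu(X,R)}\le N_0(R/r)^{n+1+\alpha}\quad\text{whenever } r\le R,\ \abs{X-Y}\le R.
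\end{equation}
Let $S\subset\Omega_T$ be compact, $\theta(\delta)=\sup_{X\in S}\int_0^\delta\mu(X,r)\,dr/r$, and $k\in\{0,1,2\}$. If $\theta(\delta)\not\to0$ as $\delta\to0$, there is a bounded $g$ with $\omega_g\le\mu$ such that the solution in Theorem~\ref{thm-pt} for the heat operator has $D^ku\notin C(\Omega_T)$. If $\theta(1)=\infty$, one can arrange that $D^ku\notin L^\infty_{\rm loc}(\Omega_T)$. For $m\ge2$, the same failures occur with smooth data and $\omega_{\bA}\le\mu$.
\end{theorem}

The proofs use neither Campanato's method nor weak type-$(1,1)$ estimates. Given $X=(t,x)$, we freeze $\bA$ at each time $s$ by averaging it over the ball of radius $\abs{t-s}^{1/2}$ about $x$. This produces one operator, with coefficients depending only on time, that approximates $\bA$ at all scales around $X$. We prove that its Green's function in a half space has Gaussian bounds for two derivatives in each variable, including the normal ones. An iteration coupling the $L^1$ and $L^2$ averages of the freezing error then gives a representation formula at $X$. In this formula, the failure of continuity at the boundary is governed by a Poisson integral of the traces of the data.

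\begin{remark}
Boundary Schauder estimates with coefficients H\"older continuous in $x$ and irregular in $t$ go back to Lieberman \cite{Li92}. Dong and Zhang \cite{DZ} treat systems and estimate the top order derivatives other than the purely normal one. Du \cite{Du} obtains H\"older estimates for all second derivatives, also for stochastic equations, when the boundary traces are H\"older continuous in time. For scalar equations with coefficients depending only on $t$, Kozlov and Nazarov \cite{KN} bound the second normal derivative of the Green's function with the loss of an arbitrarily small power of the distance to the boundary. Lemma~\ref{lem-green} has no such loss. The reduction to an equation that admits odd reflection, which we use in Lemma~\ref{lem-loc}, appears in \cite{KN,Du}.

For later work under mean oscillation conditions that are uniform in the base point, see \cite{DX,DJ} and the survey \cite{Kim}. Dini conditions at one point were used by Lindgren and Monneau \cite{LM} for the heat equation, with $L^p$ means and $p>1$. Maz'ya and McOwen \cite{MM} give pointwise criteria for elliptic equations that exploit cancellation, which Theorem~\ref{thm-sharp} does not address. Kato conditions with a boundary weight appear, for instance, in \cite{AN}. Parametrices with coefficients depending only on time were used in \cite{DKL}. In \cite{DEK}, nonzero boundary data for $\cP^*$ are handled through normalized adjoint solutions, which restricts that result to $m=1$. We do not claim that our assumptions on the domain or on the lower order terms are optimal.
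\end{remark}

Section~\ref{sec2} contains notation and auxiliary lemmas. Section~\ref{sec3} treats the three problems together in a half space. Theorems~\ref{thm-d}--\ref{thm-pt} are proved in Section~\ref{sec4}, and Theorem~\ref{thm-sharp} in Section~\ref{sec5}.

\section{Notation and preliminaries}\label{sec2}
\subsection{Basic notation}\label{sec:not}
We write $x=(x^1,x')$, $\bR^n_+=\{x^1>0\}$, $B_r^+(x)=B_r(x)\cap\bR^n_+$, and $\bH=(0,T)\times\bR^n_+$. The lateral boundary of the cylinder under consideration is $\Sigma$, and $\nu$ is the exterior unit normal. The symbol $\sum'$ denotes summation over $(i,j)\ne(1,1)$, and $DD_{x'}u$ is the collection of the corresponding derivatives $D_{ij}u$. When a point $X$ is fixed, we put
\[
\norm{f}_{p,r}=\Bigl(r^{-n-2}\int_{C_r(X)\cap\bH}\abs{f}^p\Bigr)^{1/p}.
\]

From now on we reverse time in the adjoint problem; all our classes are invariant under this change. The three problems then take the form
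\begin{equation}\label{eq}
\partial_tw=D^{2-k}(\bA D^kw+g)+\ell,
\end{equation}
where the first term on the right means $a^{ij}D_{ij}w+g$, $D_i(a^{ij}D_jw+g^i)$, or $D_{ij}(a^{ij}w+g^{ij})$ for $k=2,1,0$. Let $\Omega$ be smooth and bounded, or $\Omega=\bR^n_+$. A \emph{solution} of \eqref{eq} is a function with $D^lw\in L^2(\Omega_T)$ for $l\le k$, vanishing on $\Sigma$ if $k\ge1$, such that
\begin{equation}\label{weak}
-\int_{\Omega_T}w\cdot\partial_tv=\int_{\Omega_T}(\bA D^kw+g)\cdot(-D)^{2-k}v+\ell(v)
\end{equation}
for all $v\in W^{1,2}_\infty(\Omega_T)$ with bounded support that vanish on $\partial_p^+\Omega_T$. Here $\ell=0$ if $k=2$, $\ell(v)=\int f\cdot v$ if $k=1$, and
\[
\ell(v)=\int_{\Omega_T}(f\cdot v-f^i\cdot D_iv)-\int_\Sigma\psi\cdot D_\nu v+\int_\Omega\varphi\cdot v(0,\cdot)\quad\text{if }k=0.
\]
Accordingly, $\norm{\ell}$ stands for $0$, $\norm{f}_{\sK}$, or $\norm{\vec f}_{\sK_1^*}+\norm{f}_{\sK_2^*}+\norm{\psi}_{L^\infty}+\norm{\varphi}_{L^\infty}$, where $\vec f=(f^i)$. Lower order terms are regarded as part of $g$, $\vec f$, and $f$. For $k=0$, zero boundary data means $\psi=\varphi=0$.

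\subsection{Function spaces}
The parabolic Sobolev spaces $W^{1,2}_p$ and $\mathcal H^1_p$ and the H\"older spaces $C^{\alpha/2,\alpha}$ are as in \cite[\S2.2]{DEK}. Directly from the definition,
\begin{equation}\label{prod}
\omega_{fg}\le N\bigl(\norm{f}_{L^\infty}\omega_g+\norm{g}_{L^\infty}\omega_f\bigr),\qquad
\omega_g(X,r)\le N\int_r^{2r}\omega_g(X,R)\frac{dR}R.
\end{equation}
Hence $\KMO$ and $\KMOo$ are algebras, and $\KMOo\subset\VMO$. They contain the bounded functions that are Dini continuous in $x$ uniformly in $t$. All our classes are invariant under maps $(t,x)\mapsto(t,\Phi(t,x))$ that are bi-Lipschitz for the parabolic distance.

On a bounded domain, $\sK_1^*\subset\sK_2^*$. A finite covering shows that $\rho f\in L^1$ if $f\in\sK$, and that $f\in L^1$ if $f\in\sK_j^*$. Splitting the kernels \eqref{kato} into a part near $X$ and a remainder, we see that in each of the three classes
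\begin{equation}\label{slab}
\lim_{\delta\to0}\ \sup_t\,\norm{f1_{(t-\delta,t)\times\bR^n}}=0.
\end{equation}

\begin{lemma}\label{lem-kato}
In a smooth bounded cylinder, $\varrho(\rho)/\rho\in\sK\cap\sK_1^*$ for every concave Dini modulus $\varrho$.
\end{lemma}
\begin{proof}
We may assume that the boundary is flat and $\delta<1/4$. If $x^1>\sqrt\delta$, the function is at most $N\delta^{-1/2}$ in $C_\delta(X)$, so the integrals over $C_\delta(X)$ are at most $N\sqrt\delta$. Let $x^1\le\sqrt\delta$. The integrals of the first two kernels with respect to $(s,y')$ are at most $N\log(2+x^1/\abs{x^1-y^1})$. Treating the set $\abs{x^1-y^1}<x^1/2$ separately, we obtain the bound $N\varrho(\sqrt\delta)+N\int_0^{2\sqrt\delta}\varrho(r)\,dr/r$.
\end{proof}

\subsection{Preliminary lemmas}
For $g$ bounded on $\bH$ and $X=(t,x)\in\overline\bH$, define a function of time by
\begin{equation}\label{freeze}
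g_X(s)=\fint_{B^+_{\sqrt{\abs{t-s}}}(x)}g(s,y)\,dy\qquad(s\ne t).
\end{equation}
For fixed $s$ it is continuous in $X$ on the set $t\ne s$. Note that $\bA_X$ satisfies \eqref{LH}.

\begin{lemma}\label{lem-freeze}
We have
\[
\int_{C_\delta(X)\cap\bH}\frac{\abs{g(Y)-g_X(s)}}{\abs{X-Y}^{n+2}}\,dY\le NI_g(X,4\delta).
\]
In particular, $\sum_{j\ge0}\norm{g-g_X}_{1,4^{-j}}\le N(I_g(X)+\norm{g}_{L^\infty})$.
\end{lemma}
\begin{proof}
Fix $s$ with $0<\sigma:=\abs{t-s}^{1/2}<\delta$. The function $O(r)=\inf_q\int_{B_r^+(x)}\abs{g(s,y)-q}\,dy$ is nondecreasing. Comparing averages over dyadic radii, we get
\[
\int_{B_R^+(x)}\abs{g(s,y)-g_X(s)}\,dy\le NR^n\int_\sigma^{2R}\frac{O(r)}{r^{n+1}}\,dr\qquad(R\ge\sigma).
\]
Since $\abs{X-Y}^{-n-2}\le N\int_{\abs{X-Y}}^{2\delta}R^{-n-3}\,dR$ in $C_\delta(X)$, the integral with respect to $y$ in the statement is at most
\[
N\int_\sigma^{2\delta}\frac1{R^3}\int_\sigma^{2R}\frac{O(r)}{r^{n+1}}\,dr\,dR\le N\int_\sigma^{4\delta}\frac{O(r)}{r^{n+3}}\,dr.
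\]
Now integrate in $s$.
\end{proof}

For $\kappa>0$, $X\in\bH$, and $Y\in\Sigma$, let
\[
\Pi(X,Y)=x^1(t-s)^{-(n+2)/2}e^{-\kappa\abs{x-y}^2/(t-s)}1_{\{t>s\}}.
\]
Then $\Pi(X,Y)\le Nx^1\abs{X-Y}^{-n-2}$ and $\int_\Sigma\Pi(X,Y)\,dY\le N$.

\begin{lemma}\label{lem-trace}
Every $g\in\KMOo(\bH)$ has a trace $g^*$ on $\Sigma$, and
\[
\int_\Sigma\Pi(X,Y)\,\abs{g^*(Y)-g_X(s)}\,dY\to0\quad\text{uniformly as }x^1\to0.
\]
\end{lemma}
\begin{proof}
For $Y\in\Sigma$ let $g^r(Y)=\fint_{B_r^+(y)}g(s,\cdot)$. Let $X_0\in\overline\Sigma$ and $\Delta_R=C_R(X_0)\cap\Sigma$. For dyadic $r\le R$, Fubini's theorem gives
\[
\int_{\Delta_R}\abs{g^r-g^{r/2}}\le N\int_{C_{2R}(X_0)\cap\{y^1=0\}}\omega_g(Y,r)\,dY.
\]
Sum over $r$ and use \eqref{prod}. It follows that $g^r$ converges in $L^1_{\rm loc}$ to some $g^*$, and that $\int_{\Delta_R}\abs{g^*-g^R}\le NR^{n+1}\sup I_g(\cdot,2R)$. With $q(s)=\fint_{B^+_{2R}(x_0)}g(s,\cdot)$, this yields
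\begin{equation}\label{tr}
\frac1{R^{n+1}}\int_{\Delta_R}\abs{g^*-q}+\frac1{R^{n+2}}\int_{C_R(X_0)\cap\bH}\abs{g-q}\le N\sup I_g(\cdot,4R).
\end{equation}
At the Lebesgue points of $g^*$, \eqref{tr} shows that $g^*$ is the trace of $g$.

Next let $L\ge2$, $X_0=(t,0,x')$, and choose a dyadic $R\in[Lx^1,2Lx^1)$. On the set of $Y\in\Delta_{R/2}$ with $t-s>(x^1/L)^2$, we have $\Pi\le N_LR^{-n-1}$ and
\[
\abs{g_X(s)-q(s)}\le N_L\fint_{B_R^+(x_0)}\abs{g(s,\cdot)-q(s)}.
\]
By \eqref{tr}, this set contributes $o(1)$ as $x^1\to0$. By scaling, the integral of $\Pi$ over the rest of $\Sigma$ tends to $0$ as $L\to\infty$, uniformly in $X$.
\end{proof}

We use the $L^p$ theory of Dong and D.~Kim \cite{DK11} in the following form.

\begin{lemma}\label{lem-Lp}
Let $\bA\in\VMO$ satisfy \eqref{LH}, and let $2\le p<\infty$.
\begin{enumerate}[(a)]
\item Let $\Omega$ be smooth and bounded, and allow bounded lower order coefficients in \eqref{eq}. For data in $L^p$ there is exactly one solution. Its norm in $L^p$, $\mathcal H^1_p$, or $W^{1,2}_p$, for $k=0,1,2$, is at most $N$ times the sum of the $L^p$ norms of the data.
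\item In $\bH$, for $\ell=0$ and $g\in L^2$, there is exactly one solution $w$. For $X\in\bH$ and $r\le1$ put $[w]_r=\sum_{l\le k}r^{l-k}\norm{D^lw}_{2,r}$. Then
\[
[w]_r\le N\norm{g}_{2,r}\ \text{ if $g=0$ outside $C_r(X)$},\qquad
\norm{D^kw}_{4,r/2}\le N[w]_r\ \text{ if $g=0$ in $C_r(X)$}.
\]
\item Let $\bA=\bA(t)$ and $Q_r=(t_0-r^2,t_0]\times B_r^+(x_0)$, where $x_0^1\ge0$. If $v$ is a weak solution of $\partial_tv=a^{ij}D_{ij}v$ in $Q_R$ vanishing on $\{x^1=0\}$, and $r<R$, then $\norm{v}_{W^{1,2}_p(Q_r)}\le N(n,m,\lambda,p,r,R)\norm{v}_{L^2(Q_R)}$.
\end{enumerate}
\end{lemma}

Solvability for $k=1,2$ is proved in \cite{DK11} for all $1<p<\infty$; to apply it, extend the coefficients by reflection. The case $k=0$ follows from $k=2$ by transposition, as in \cite[\S1]{DEK}. The first inequality in (b) is the rescaled global estimate. The second one and (c) are the usual local versions, obtained with cut-off functions and the Sobolev embedding.

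\section{Estimates in a half space}\label{sec3}
\subsection{Coefficients depending only on time}
In this subsection $\bA=\bA(t)$ is defined for all $t\in\bR$, $P_0=\partial_t-a^{ij}(t)D_{ij}$, and $\tau=t-s$. The constants $N$ and $\kappa>0$ depend only on $n$, $m$, and $\lambda$.

Let $\Gamma(t,s;r)$ be the fundamental solution of $\partial_t-a^{11}(t)\partial_r^2$ on the line. Its Fourier transform solves $\partial_t\hat\Gamma=-\xi^2a^{11}\hat\Gamma$ and equals the identity at $t=s$. Thus $\hat\Gamma$ is an even entire function of $\xi$, and \eqref{LH} gives $\abs{\hat\Gamma}\le\exp\bigl((N\abs{\operatorname{Im}\xi}^2-\frac\lambda2\abs{\operatorname{Re}\xi}^2)\tau\bigr)$. Shifting the contour of integration, and using evenness for the second bound, we obtain
\begin{equation}\label{Gamma}
\abs{\partial_r^l\Gamma}\le N\tau^{-(l+1)/2}e^{-\kappa r^2/\tau}\quad(0\le l\le3),\qquad
\abs{\partial_r\Gamma}\le N\abs{r}\tau^{-3/2}e^{-\kappa r^2/\tau}.
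\end{equation}

\begin{lemma}\label{lem-loc}
Let $P_0v=0$ in $Q_4$, $v=0$ on $\{x^1=0\}$, and $\norm{v}_{L^2(Q_4)}\le1$. Then $v$, $Dv$, and $DD_{x'}v$ have norm at most $N$ in $C^{1/4,1/2}(Q_3)$. Moreover, $\abs{D^2v}\le N$ in $Q_1$, and
\begin{equation}\label{key}
\abs{D_{11}v(X)}\le N\abs{DD_{x'}v(X)}+N\sqrt{x^1}\qquad(X\in Q_1).
\end{equation}
\end{lemma}
\begin{proof}
The H\"older bounds follow from Lemma~\ref{lem-Lp}(c), applied to $v$ and to its tangential difference quotients, and the Sobolev embedding. Away from the boundary we can differentiate in all spatial directions. So $D^2v$ is locally H\"older continuous there, and $\abs{D^2v}\le N$ in $Q_1\cap\{x^1\ge1/2\}$. It remains to prove \eqref{key} when $x^1<1/2$.

Fix $x'$. Let $\zeta=\zeta_1(s)\zeta_2(r)$ be a cut-off function that equals $1$ for $s\ge t_0-1$, $r\le1/2$, and vanishes unless $s>t_0-2$, $r<1$. The function $\tilde v(s,r)=\zeta v(s,r,x')$ satisfies $\partial_s\tilde v-a^{11}\partial_r^2\tilde v=F$, where
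\[
F=\zeta{\sum}'a^{ij}D_{ij}v+\zeta_sv-a^{11}(2\zeta_rD_1v+\zeta_{rr}v).
\]
The H\"older bounds give $\norm{F(s,\cdot)}_{C^{1/2}}\le N$ and
\begin{equation}\label{F0}
\abs{F(s,0)}\le N\abs{DD_{x'}v(X)}+N(x^1+\sqrt\tau)^{1/2}.
\end{equation}
The odd extension of $F(s,\cdot)$ is $F(s,0)\sgn r+F_1(s,r)$, where $F_1(s,\cdot)$ is odd and bounded in $C^{1/2}(\bR)$. Duhamel's formula for the odd extension of $\tilde v$ gives
\[
D_{11}v(X)=2\int_{-\infty}^t\partial_r\Gamma(t,s;x^1)F(s,0)\,ds+\int_{-\infty}^tJ(s,x^1)\,ds,\qquad
J(s,\cdot)=\partial_r^2\Gamma(t,s;\cdot)*F_1(s,\cdot).
\]
By \eqref{Gamma} and \eqref{F0}, the first integral is bounded by the right-hand side of \eqref{key}. The derivatives of $\Gamma$ have mean zero, so $\abs{J}\le N\tau^{-3/4}$ and $\abs{\partial_rJ}\le N\tau^{-5/4}$. Also $J(s,0)=0$, since $J(s,\cdot)$ is odd. Hence the second integral is at most $N\int_0^\infty\min(\tau^{-3/4},x^1\tau^{-5/4})\,d\tau\le N\sqrt{x^1}$.
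\end{proof}

\begin{lemma}\label{lem-green}
The Dirichlet problem for $P_0$ in $\bR\times\bR^n_+$ has a Green's matrix $G(X,Y)$, vanishing for $t<s$, with the following properties.
\begin{enumerate}[(i)]
\item For $0\le k,l\le2$ and $\tau>0$,
\[
\abs{D_x^kD_y^lG(X,Y)}\le N\tau^{-(n+k+l)/2}e^{-\kappa\abs{x-y}^2/\tau}.
\]
The right-hand side may be multiplied by $\min(1,x^1/\sqrt\tau)$ if $k=0$, or by $\min(1,y^1/\sqrt\tau)$ if $l=0$.
\item $\int_{\bR^n_+}G(X,Y)\,dy=\int_\bR\Gamma(t,s;x^1-r)\sgn r\,dr$.
\item Let $\bA_j(t)$ satisfy \eqref{LH} and converge a.e.\ to $\bA(t)$, and let $X_j\to X$. Then $D_x^kD_y^lG_j(X_j,Y)\to D_x^kD_y^lG(X,Y)$ for $s\ne t$ and $k,l\le2$. The points may lie on the boundary, except that $D_{x^1}^2$ is excluded if $x^1=0$, and $D_{y^1}^2$ is excluded if $y^1=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the exponential weights of Davies \cite{Da}; compare \cite{CDK}. By Plancherel's theorem, the form associated with $\bA(t)$ is coercive on $H^1_0(\bR^n_+)$. Let $S(t,s)$ be the evolution operator in $L^2$. If $\phi$ is Lipschitz, bounded above, and $\abs{D\phi}\le\gamma$, the energy inequality gives
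\[
\norm{e^\phi S(t,s)f}_{L^2}\le e^{N\gamma^2\tau}\norm{e^\phi f}_{L^2}.
\]
Take $\phi=-\gamma\abs{x-\cdot}$ and apply Lemma~\ref{lem-loc} at the scale $\sqrt\tau/4$. By duality, $S(t,s)$ has a kernel $G$ with
\[
\norm{e^{\gamma\abs{x-\cdot}}D_x^kG(X;s,\cdot)}_{L^2}\le N\tau^{-k/2-n/4}e^{N\gamma^2\tau}\qquad(k\le2).
\]
The adjoint system is of the same type, so the same holds with the roles of $X$ and $Y$ exchanged. Factor $S(t,s)$ at the time $(t+s)/2$ and use the Cauchy--Schwarz inequality. This gives
\[
\abs{D_x^kD_y^lG}\le N\tau^{-(n+k+l)/2}e^{N\gamma^2\tau-\gamma\abs{x-y}},
\]
and we minimize in $\gamma$. The additional factors follow by integrating from the boundary, where $G$ vanishes, and decreasing $\kappa$.

Both sides of (ii) solve the Dirichlet problem with the identity matrix as initial value. They agree by the weighted energy inequality.

For (iii), the energy inequality shows that $S_j(t,s)f\to S(t,s)f$ in $L^2$. The derivatives in question are locally equicontinuous on $\{t>s\}$, by (i) and Lemma~\ref{lem-loc} applied in each variable. The Arzel\`a--Ascoli theorem completes the proof.
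\end{proof}

\subsection{The pointwise estimate}
For the rest of this section, $\bA\in\VMO(\bH)$ and $w$ is a solution of \eqref{eq} in $\bH$. We assume that $w$ and the data have bounded support, that $g,\psi,\varphi$ are bounded, and that $f$ and $\vec f$ belong to the classes appearing in $\norm{\ell}$. Put
\[
W=D^kw,\qquad \Lambda=\norm{g}_{L^\infty}+\norm{\ell}+\norm{W}_{L^2}.
\]
For $X\in\overline\bH$, let $G_X$ and $\Gamma_X$ be the kernels for the coefficients $\bA_X$ defined by \eqref{freeze}; outside $(0,T)$ we use the heat operator. Set
\[
E_X=(\bA-\bA_X)W+g-g_X,\qquad K_X(Z,Y)=D_z^k(-D_y)^{2-k}G_X(Z,Y),
\]
where $Z=(\sigma,z)$. Finally, define $R_X(Z)$ as follows:
\begin{align*}
k=2:\quad&2\,e_1\otimes e_1\int_0^\sigma\partial_r\Gamma_X(\sigma,s;z^1)g_X(s)\,ds,\\
k=1:\quad&\int_\bH D_zG_X(Z,Y)f(Y)\,dY,\\
k=0:\quad&\int_\bH\bigl(G_Xf-D_{y^i}G_Xf^i\bigr)dY+\int_\Sigma D_{y^1}G_X\,(\psi-g_X^{11})\,dY+\int_{\bR^n_+}G_X(Z;0,y)\varphi(y)\,dy.
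\end{align*}
By Lemma~\ref{lem-green}(i), $\abs{D_zG_X}$, $\abs{D_yG_X}$, and $\abs{G_X}$ are dominated by the three kernels \eqref{kato}, and $\abs{D_yG_X}\le N\Pi$ on $\Sigma$. Together with \eqref{Gamma}, this shows that $R_X$ is continuous in $\bH$ and
\begin{equation}\label{RK}
\abs{R_X}\le N\Lambda,\qquad \abs{K_X(Z,Y)}\le N\abs{Z-Y}^{-n-2}e^{-\abs{z-y}^2/N}.
\end{equation}

\begin{proposition}\label{prop-pt}
Let $X\in\bH$ be a Lebesgue point of $W$ with $I_\bA(X)+I_g(X)<\infty$. Then
\begin{equation}\label{rep}
W(X)=\int_\bH K_X(X,Y)E_X(Y)\,dY+R_X(X),
\end{equation}
where the integral converges absolutely, and
\begin{equation}\label{pt}
\abs{W(X)}\le Ne^{NI_\bA(X)}\bigl(\Lambda+I_g(X)\bigr).
\end{equation}
Here $N$ depends only on $n$, $m$, $\lambda$, the $\VMO$ modulus of $\bA$, and an upper bound for $T$.
\end{proposition}
\begin{proof}
We may assume that $\Lambda=1$. Write $E=E_X$, $\bB=\bA-\bA_X$, $F=g-g_X$, and $r_j=4^{-j}$. Set
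\[
\alpha_j=\norm{\bB}_{1,r_j},\quad \beta_j=\norm{F}_{1,r_j},\quad e_j=\norm{E}_{2,r_j},\quad M_j=1+\sum_{i=0}^j\norm{E}_{1,r_i}.
\]
By Lemma~\ref{lem-freeze},
\begin{equation}\label{sums}
\sum_j\alpha_j\le N(1+I_\bA(X)),\qquad\sum_j\beta_j\le N(1+I_g(X)).
\end{equation}
Since $\bB$ and $F$ are bounded, $\norm{\bB}_{p,r_j}\le N\alpha_j^{1/p}$ and $\norm{F}_{2,r_j}\le N\beta_j^{1/2}$.

\emph{Step 1: decomposition.} Fix $j$, and write $r=r_j$ and $C_r=C_r(X)\cap\bH$. The function $w$ solves \eqref{eq} with coefficients $\bA_X$ and with $g_X+E$ in place of $g$. Let $w_j$ solve \eqref{eq} with coefficients $\bA_X$, datum $E1_{C_r}$, and $\ell=0$. Lemma~\ref{lem-Lp}(b) gives $[w_j]_r\le Ne_j$. We claim that $V=W-D^kw_j$ satisfies
\begin{equation}\label{V}
V(Z)=R_X(Z)+\int_{\bH\setminus C_r}K_X(Z,Y)E(Y)\,dY\quad\text{for a.e. }Z\in C_{r/2}.
\end{equation}
Let $\phi\in C_c^\infty(C_{r/2})$ and $v(Y)=\int G_X(Z,Y)^{\mathsf T}(-D)^k\phi(Z)\,dZ$. By Lemma~\ref{lem-green} and interior regularity, $v$ belongs to $W^{1,2}_\infty$, vanishes on $\partial_p^+\bH$, and has Gaussian decay together with its derivatives. Testing the equation for $w-w_j$ with $v$ gives
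\[
\int V\cdot\phi=\int\bigl(g_X+E1_{\bH\setminus C_r}\bigr)\cdot(-D)^{2-k}v+\ell(v).
\]
The term with $g_X$ vanishes if $k=1$ and equals $-\int_\Sigma g_X^{11}\cdot D_1v$ if $k=0$. For $k=2$ it is computed by Lemma~\ref{lem-green}(ii). Fubini's theorem now gives \eqref{V}. Splitting $C_1\setminus C_r$ into the sets $C_{r_i}\setminus C_{r_{i+1}}$ and using \eqref{RK}, we obtain
\[
\abs{V}\le NM_j\quad\text{in }C_{r/2}.
\]

\emph{Step 2: two recursive inequalities.} Since $E=\bB D^kw_j+\bB V+F$,
\begin{equation}\label{rec1}
M_{j+1}-M_j\le N\bigl(\alpha_j^{1/2}e_j+\alpha_jM_j+\beta_j\bigr)\le\frac{e_j^2}{M_j}+N(\alpha_jM_j+\beta_j).
\end{equation}
The function $w_j$ also solves \eqref{eq} with the original coefficients $\bA$ and the datum $E1_{C_r}-\bB D^kw_j$, which equals $\bB V+F$ in $C_r$. Let $w'$ be the solution with coefficients $\bA$ and datum $(\bB V+F)1_{C_{r/2}}$, and let $w''=w_j-w'$. With $\gamma_j=\alpha_j^{1/2}M_j+\beta_j^{1/2}$, Lemma~\ref{lem-Lp}(b) gives
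\[
[w']_{r/2}\le N\gamma_j,\qquad\norm{D^kw''}_{4,r/4}\le N(e_j+\gamma_j).
\]
We estimate $\bB D^kw''$ by H\"older's inequality and find $e_{j+1}\le N\gamma_j+N\alpha_j^{1/4}e_j$. By Young's inequality,
\begin{equation}\label{rec2}
e_{j+1}^2\le\bigl(\tfrac12+N\alpha_j\bigr)e_j^2+N(\alpha_jM_j^2+\beta_j).
\end{equation}

\emph{Step 3: conclusion.} Put $S_j=M_j+2e_j^2/M_j$. As $1\le M_j\le M_{j+1}$, the inequalities \eqref{rec1} and \eqref{rec2} combine to give
\[
S_{j+1}\le(1+N\alpha_j)S_j+N\beta_j.
\]
Since $S_0\le N$, we deduce from \eqref{sums} that $\sup_jS_j\le Ne^{NI_\bA(X)}(1+I_g(X))$. The same bound therefore holds for $\int_{C_1}\abs{E(Y)}\abs{X-Y}^{-n-2}\,dY$. Also $M_j$ and $e_j$ are bounded, so \eqref{rec2} implies $e_j\to0$.

Average $W=D^kw_j+V$ over $C_{r_j/2}$ and let $j\to\infty$. The average of $D^kw_j$ tends to zero. In \eqref{V} we pass to the limit by \eqref{RK} and dominated convergence. This proves \eqref{rep}, and \eqref{pt} follows.
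\end{proof}

\subsection{Continuity and boundary values}
\begin{proposition}\label{prop-cont}
Assume in addition that $\bA,g\in\KMOo$.
\begin{enumerate}[(a)]
\item If $k=1$, then $Dw$ is continuous on $\overline\bH$.
\item If $k=2$, then $D^2w$ is continuous on $[0,T]\times\bR^n_+$ and vanishes for $t=0$, and $DD_{x'}w$ is continuous on $\overline\bH$. The trace of $D_{11}w$ on $\Sigma$ is
\[
h=-(a^{11*})^{-1}\Bigl(g^*+{\sum}'a^{ij*}D_{ij}w\Bigr).
\]
If $h$ has an essential limit $q$ at $X_0\in\overline\Sigma$, with $q=0$ in case $t_0=0$, then $D_{11}w(X)\to q$ as $X\to X_0$.
\item If $k=0$, then $w$ is continuous on $(0,T]\times\bR^n_+$. Its trace on $\partial_p^-\bH$ is
\[
h=(a^{11*})^{-1}(\psi-g^{11*})\ \text{ on }\Sigma,\qquad h=\varphi\ \text{ for }t=0.
\]
If $h$ has an essential limit $q$ at $X_0\in\partial_p^-\bH$, then $w(X)\to q$ as $X\to X_0$.
\end{enumerate}
\end{proposition}
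\begin{proof}
By \eqref{pt}, $W$ is bounded. In this proof the constants may depend on $w$ and the data. Lemma~\ref{lem-freeze} and \eqref{RK} give
\begin{equation}\label{near}
\sup_X\int_{C_\delta(X)\cap\bH}\abs{K_X(X,Y)}\abs{E_X(Y)}\,dY\le\varepsilon(\delta),\qquad\lim_{\delta\to0}\varepsilon(\delta)=0.
\end{equation}
The same is true of the integrals involving $f$ and $\vec f$ in $R_X(X)$. If $X_j\to X$, then $\bA_{X_j}\to\bA_X$ and $g_{X_j}\to g_X$ a.e. Thus Lemma~\ref{lem-green}(iii) and dominated convergence apply to the integrals over $\bH\setminus C_\delta(X)$. They also apply to the remaining terms of $R_X(X)$ when $x^1>0$, provided that $t>0$ in case $k=0$. For $k=2$, only the $(1,1)$ entry of $R_X$ is nonzero. Hence the right-hand side of \eqref{rep} has all the continuity properties stated, and we identify $W$ with it. It remains to find the boundary values.

\emph{The case $k=2$.} Let $X_0\in\overline\Sigma$ and $q\in\bR^m$, with $q=0$ if $t_0=0$. We show that
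\begin{equation}\label{poisson2}
\abs{D_{11}w(X)-q}\le N\int_\Sigma\Pi(X,Y)\abs{h(Y)-q}\,dY+o(1)\quad\text{as }X\to X_0.
\end{equation}
If $t_0=0$, then $DD_{x'}w(X_0)=0$. If $t_0>0$, subtract from $w$ the function
\[
\eta(X)\Bigl(\tfrac12q\,(x^1)^2+\sum_{i\ge2}D_{1i}w(X_0)\,x^1(x^i-x_0^i)\Bigr),
\]
where the cut-off function $\eta$ equals $1$ near $X_0$ and vanishes near $t=0$. The new datum $g$ is again in $\KMOo$, and $h$ is replaced by $h-q$ near $X_0$. The derivatives $D_{ij}w$ with $i,j\ge2$ vanish on $\Sigma$, and the part of the integral in \eqref{poisson2} away from $X_0$ is $o(1)$. We may therefore assume that $q=0$ and $DD_{x'}w(X_0)=0$.

Then $\abs{g^*(Y)}\le N\abs{h(Y)}+o(1)$ as $Y\to X_0$. By \eqref{Gamma} and Lemma~\ref{lem-trace},
\[
\abs{R_X(X)}\le N\int_\Sigma\Pi(X,Y)\abs{g_X(s)}\,dY\le N\int_\Sigma\Pi(X,Y)\abs{h(Y)}\,dY+o(1).
\]
The function $v(Z)=\int_{\bH\setminus C_\delta(X)}G_X(Z,Y)E_X(Y)\,dY$ is bounded by $N$, vanishes on $\{z^1=0\}$, and solves the homogeneous system with coefficients $\bA_X$ in $C_\delta(X)\cap\{z^1>0\}$. By \eqref{rep} and \eqref{near},
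\[
\abs{D^2w(X)-R_X(X)-D^2v(X)}\le\varepsilon(\delta).
\]
The rescaled inequality \eqref{key} now gives
\[
\abs{D_{11}v(X)}\le N\abs{DD_{x'}v(X)}+N_\delta\sqrt{x^1}\le N\abs{DD_{x'}w(X)}+N\varepsilon(\delta)+N_\delta\sqrt{x^1}.
\]
Letting $X\to X_0$ and then $\delta\to0$, we obtain \eqref{poisson2}.

\emph{The case $k=0$.} For $X_0\in\partial_p^-\bH$ and $q\in\bR^m$, we show that as $X\to X_0$,
\begin{equation}\label{poisson0}
\abs{w(X)-q}\le N\int_\Sigma\Pi(X,Y)\abs{h-q}\,dY+\int_{\bR^n_+}\abs{G_X(X;0,y)}\abs{\varphi-q}\,dy+o(1).
\end{equation}
Let $\eta\in C_c^\infty(\bR^n)$ equal $1$ near $x_0$. Then $w-q\eta$ solves \eqref{eq} with $g+\bA q\eta$ and $\varphi-q\eta$ in place of $g$ and $\varphi$, and $h$ becomes $h-q\eta$. So we may assume that $q=0$. The integrals over $\bH$ in \eqref{rep} tend to $0$: the parts over $C_\delta(X)$ are uniformly small, and in the remaining parts the kernels tend to zero, because $x^1\to0$ or $t\to0$. In the integral over $\Sigma$ write
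\[
\psi-g_X^{11}=a^{11*}h+(g^{11*}-g_X^{11}).
\]
The last term contributes $o(1)$, by Lemma~\ref{lem-trace} if $x_0^1=0$, and because $\int_\Sigma\Pi\to0$ otherwise. This proves \eqref{poisson0}.

The assertions on limits follow from \eqref{poisson2} and \eqref{poisson0}. Finally, let $X_0\in\Sigma$ be a Lebesgue point of $h$, and take $q=h(X_0)$. In the region $\abs{X-X_0}\le Lx^1$ we have $\Pi(X,Y)\le N_Lx^1(x^1+\abs{X_0-Y})^{-n-2}$, so the right-hand sides tend to $0$ there. Since $L$ is arbitrary and $W$ is bounded, $h$ is the trace. At the Lebesgue points of $\varphi$ we argue in the same way in the regions $\abs{x-x_0}\le L\sqrt t$.
\end{proof}

\section{Boundary estimates}\label{sec4}
\subsection{Reduction to a smooth cylinder}\label{sec:red}
Let $\cD$ be a $C^{1,Dini}$ domain. We regularize $\Phi$ by the usual mollification at a scale proportional to the distance from the boundary. By \eqref{Phi}, $D\Phi$ has modulus of continuity $N\varrho$. The parabolic mollification $\Phi^{(r)}$ at scale $r$, with a kernel even in $x$, satisfies
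\[
r^{-1}\abs{\Phi^{(r)}-\Phi}+\abs{D\Phi^{(r)}-D\Phi}+\abs{\partial_r\Phi^{(r)}}+r\abs{\partial_t\Phi^{(r)}}+r\abs{D^2_{x,r}\Phi^{(r)}}\le N\varrho(r).
\]
Let $\rho_0\in C^\infty(\overline\Omega)$ be comparable to the distance to $\partial\Omega$. Put $\tilde\Phi(X)=\Phi^{(\epsilon\rho_0(x))}(X)$ for $x\in\Omega$, and $\tilde\Phi=\Phi$ otherwise. For small $\epsilon$, $\tilde\Phi(t,\cdot)$ is a small Lipschitz perturbation of $\Phi(t,\cdot)$. Hence it is a bi-Lipschitz homeomorphism of $\bR^n$, and it maps $\Omega$ onto $\cD(t)$. It is smooth in $\Omega_T$, where
\[
\abs{\partial_t\tilde\Phi}+\abs{D^2\tilde\Phi}\le N\varrho(\rho)/\rho.
\]
It also satisfies \eqref{Phi} with $N\varrho$ in place of $\varrho$. To see this, use the last bound when $\abs{X-Y}\le\rho(X)/2$, and compare with $\Phi$ otherwise.

We pull back the equations by $\tilde\Phi$. Let $J=\abs{\det D\tilde\Phi}$ and $\Theta=(D\tilde\Phi)^{-1}$. These are continuous and belong to $\KMOo$. The new leading coefficients are $\Theta^k_i\Theta^l_ja^{ij}$. In the new variables, $\partial_t$ becomes $\partial_t-\Theta_i^k\partial_t\tilde\Phi^iD_k$, and $D_iF^i$ becomes $D_k(\Theta_i^kF^i)+(D_k\log J)\Theta_i^kF^i$. Thus the equation in Theorem~\ref{thm-d} keeps its form. The additional terms in $\vec c$, $d$, and $f$ are $O(\varrho(\rho)/\rho)$, and they belong to $\sK$ by Lemma~\ref{lem-kato}.

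In Theorem~\ref{thm-adj} we change variables in the test functions and take $Ju$ as the new unknown. Then $\vec b$ acquires a term $O(\varrho(\rho)/\rho)$, and the right-hand side acquires a term $D_if^i$ with $\abs{\vec f}\le N\norm{\mathbf g}_{L^\infty}\varrho(\rho)/\rho$. Both belong to $\sK_1^*$.

In Theorem~\ref{thm-nd} we use a $C^{2,Dini}$ diffeomorphism, independent of $t$, onto a smooth domain. It preserves the hypotheses by \eqref{prod}. It preserves the conclusions because $D^2u$ transforms as a tensor, up to continuous multiples of $Du$.

Hence we assume from now on that the domain is $\Omega_T$ with $\Omega$ smooth, and for $k=0$ we allow a datum $\vec f\in\sK_1^*$.

\subsection{Localization and proof of Theorem~\ref{thm-pt}}
Choose finitely many smooth cut-off functions $\zeta(x)$ with small supports, such that the interiors of the sets $\{\zeta=1\}$ cover $\overline\Omega$. Near each support, flatten $\partial\Omega$ by a smooth volume preserving map. An interior patch is simply translated into $\bR^n_+$. Extend the leading coefficients to $\bH$ by interpolating with those of the Laplacian outside the support of $\zeta$.

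If $u$ solves one of the three problems, then $w=\zeta u$ solves \eqref{eq} in $\bH$. By Leibniz's rule, its data $\hat g$, $\hat\ell$ have the following structure. The function $\hat g$ is a sum of smooth multiples of $g$ and, if $k\ge1$, of products $\beta D^lu$ with $l<k$. Here $\beta$ is one of $\bA,\vec b$ for $k=1$, and one of $\bA,\vec b,c$ for $k=2$. Moreover,
\begin{equation}\label{hatf}
\begin{aligned}
k=1:\quad&\abs{\hat f}\le N(\abs{f}+\abs{g})+N(1+\abs{\vec c}+\abs{d})(\abs{u}+\abs{Du}),\\
k=0:\quad&\abs{\hat{\vec f}}\le N(\abs{\vec f}+\abs{g})+N(1+\abs{\vec b})\abs{u},\\
&\abs{\hat f}\le N(\abs{f}+\abs{\vec f}+\abs{g})+N(1+\abs{\vec b}+\abs{c})\abs{u},
\end{aligned}
\end{equation}
and $\hat\psi,\hat\varphi$ are smooth multiples of $\psi,\varphi$. Put
\[
L(t)=\sup_{s<t}\norm{u(s,\cdot)}_{C^{k-1/2}(\Omega)}\ \text{ if }k\ge1,\qquad L(t)=0\ \text{ if }k=0.
\]

In the setting of Theorem~\ref{thm-pt}, apply Lemma~\ref{lem-Lp}(a) with $p>2(n+2)$. Together with the Sobolev embedding, it gives $L(T)+\norm{D^ku}_{L^p}\le N\norm{g}_{L^\infty}$. Hence $\Lambda\le N\norm{g}_{L^\infty}$ for each $w$. By \eqref{prod}, at corresponding points,
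\[
I_{\hat\bA}\le N(1+I_\bA),\qquad I_{\hat g}\le NI_g+N(1+I_\bA)\norm{g}_{L^\infty}.
\]
Theorem~\ref{thm-pt} follows from \eqref{pt}. \qed

\subsection{The global bound}
\begin{proposition}\label{prop-glob}
Let the coefficients and data be as in the first sentence of Theorem~\ref{thm-d}, \ref{thm-nd}, or \ref{thm-adj}. For $k=0$, let $\vec f\in\sK_1^*$ and let $\psi,\varphi$ be bounded. Then there is exactly one solution $u$ in the sense of \eqref{weak} with $D^ku\in L^\infty$, and
\[
\norm{D^ku}_{L^\infty(\Omega_T)}\le N\cN,\qquad\cN=\norm{g}_{\KMO}+\norm{\ell}.
\]
\end{proposition}
\begin{proof}
We first prove the estimate, which also gives uniqueness. Let $M(t)=\norm{D^ku}_{L^\infty(\Omega_t)}$, with $M(t)=0$ for $t\le0$. By the boundary condition, $M$ controls the derivatives of lower order. Apply \eqref{pt} to each $w$ on the time interval $(0,t)$. By \eqref{prod}, $\norm{\hat g}_{\KMO}\le N(\cN+L(t))$. To estimate $\norm{\hat\ell}$ and $\norm{D^kw}_{L^2}$, split the interval at $t-\delta$ and use \eqref{hatf} and \eqref{slab}. We get
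\[
M(t)\le N\cN+NL(t)+\varepsilon(\delta)M(t)+NM(t-\delta),
\]
where $\varepsilon(\delta)\to0$ as $\delta\to0$, at a rate depending only on the domain and the coefficients.

For $k\ge1$, let $\norm{v}_*=\sup\{\int_\Omega v\cdot\phi:\phi\in C_c^\infty(\Omega),\ \abs{D\phi}\le1\}$. Such $\phi$ satisfy $\abs{\phi}\le\rho$, so the equation and the zero initial condition give
\[
\sup_{s<t}\norm{u(s)}_*\le N\cN+\varepsilon(\delta)M(t)+NM(t-\delta).
\]
The embedding $W^{k,\infty}(\Omega)\subset C^{k-1/2}(\overline\Omega)$ is compact. Hence $L(t)\le\epsilon M(t)+N_\epsilon\sup_{s<t}\norm{u(s)}_*$ for every $\epsilon>0$. Choosing first $\epsilon$ and then $\delta$ small, we find
\[
M(t)\le N\cN+NM(t-\delta).
\]
The estimate follows after finitely many steps.

For existence, suppose first that all coefficients and data are bounded. The solution given by Lemma~\ref{lem-Lp}(a) has $D^ku\in L^p$ for all $p<\infty$ and $L(T)<\infty$. Thus $\hat g\in\KMO$, and $\hat f,\hat{\vec f}$ lie in every $L^p$. By \eqref{pt}, $D^ku$ is bounded. This covers the case $k=2$.

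In general, replace each coefficient or datum $\beta$ in $\sK$, $\sK_1^*$, or $\sK_2^*$ by $\beta1_{\{\abs{\beta}\le j\}}$. The solutions $u_j$ satisfy the estimate uniformly in $j$. The truncations converge in $L^1(\rho\,dX)$ for $k=1$ and in $L^1$ for $k=0$, and test functions satisfy $\abs{v}\le N\rho$. Therefore any weak-$*$ limit of $u_j$ satisfies \eqref{weak}.
\end{proof}

Below, $\chi$ is a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For a test function $v$ as in \eqref{weak}, we put $v_\epsilon=\chi(\rho/\epsilon)\chi(t/\epsilon^2)v$. By approximation, $v_\epsilon$ is admissible in the distributional form of the equations.

\subsection{Proof of Theorem~\ref{thm-d}}
A solution in the sense of the theorem satisfies \eqref{weak}, as one sees by testing with $v_\epsilon$ and letting $\epsilon\to0$. Conversely, let $u$ be given by Proposition~\ref{prop-glob}. By the equation, $t\mapsto u(t)$ is continuous for $\norm{\cdot}_*$ and $u(0)=0$. As $Du$ is bounded, $u\in C(\overline{\Omega_T})$. This proves existence, uniqueness, and the gradient bound. If $\bA,\vec b,\vec g\in\KMOo$, then $\hat g\in\KMOo$, and $Du$ is continuous by Proposition~\ref{prop-cont}(a).

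For the regularity in time we follow \cite[\S3.2]{DEK}. We claim that, for $X\in\overline\bH$ and $r^2\le t$,
\begin{equation}\label{time}
\frac{\abs{w(t,x)-w(t-r^2,x)}}r\le N\osc_{C_{3r}(X)\cap\bH}Dw+N\omega_{\hat\bA Dw+\hat g}(X,r)+\frac N{r^{n+2}}\int_{C_r(X)\cap\bH}\min(y^1,r)\abs{\hat f}.
\end{equation}
If $x^1\le2r$, integrate $D_1w$ from the boundary at both times. If $x^1>2r$, let $w^{(r)}$ be the mollification of $w$ in $x$ with an even kernel supported in $B_r$. At both times, $\abs{w-w^{(r)}}\le Nr\osc Dw$. Integrating the mollified equation in time bounds the increment of $w^{(r)}$ by $r$ times the last two terms. This proves \eqref{time}.

The right-hand side of \eqref{time} is at most $N\cN$. If $\bA,\vec b,\vec g\in\KMOo$, it tends to zero with $r$, uniformly in $X$. \qed

\subsection{Proof of Theorem~\ref{thm-nd}}
By the uniqueness in Lemma~\ref{lem-Lp}(a), $u$ is the solution of Proposition~\ref{prop-glob}. This and the equation give \eqref{W12}. In particular, $u$ and $Du$ are continuous on $\overline{\Omega_T}$ and vanish for $t=0$.

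If $\bA,\vec b,c,g\in\KMOo$, then $\hat g\in\KMOo$ and Proposition~\ref{prop-cont}(b) applies. It gives (i) and the existence of $H$. The formula for $h$ says that $\partial_tu$ has zero lateral trace, that is, $a^{ij}H_{ij}=b^iD_iu-g$. Since $a^{ij}\nu_i\nu_j$ is invertible, this identity and (i) determine $H$. The condition in (ii) is sufficient by the last assertion of Proposition~\ref{prop-cont}(b), and it is clearly necessary.

Now let the coefficients be continuous. If $g$ is continuous and vanishes on $\{0\}\times\partial\Omega$, then $H$ is continuous and vanishes for $t=0$. So $D^2u$ is continuous by (ii), and $\partial_tu$ is continuous by the equation. Conversely, if $u\in C^{1,2}(\overline{\Omega_T})$, then $g=\cP u$ is continuous, and $u$, $Du$, $D^2u$, $\partial_tu$ all vanish on $\{0\}\times\partial\Omega$. This proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm-adj}}
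Recall that time has been reversed. Given $h$, let
\begin{equation}\label{psi}
\psi=(a^{ij*}h+g^{ij*})\nu_i\nu_j\ \text{ on }\Sigma,\qquad\varphi=h(0,\cdot),
\end{equation}
and let $u$ be the solution of Proposition~\ref{prop-glob}. It obeys the stated bound. In a boundary chart with normal coordinate $y^1$, we have $-D_\nu v\,d\sigma=\abs{Dy^1}^2D_{y^1}v\,dy'$. Therefore $\hat\psi=\hat a^{11*}\zeta h+\hat g^{11*}$. By Proposition~\ref{prop-cont}(c), $u$ has trace $h$, is continuous off the parabolic boundary, and is continuous on $\overline{\Omega_T}$ if $h$ is continuous. The converse of the last assertion is obvious.

For uniqueness it suffices to show that every bounded distributional solution $u$ with trace $h$ satisfies \eqref{weak} with the data \eqref{psi}. Put $F^{ij}=a^{ij}u+g^{ij}$, and let $\pi$ be the nearest point projection onto $\Sigma$. Integrate the definition of the trace over the boundary, and use dominated convergence and the Lebesgue differentiation theorem. This gives
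\[
\frac1\epsilon\int_{\{\rho<2\epsilon\}}\abs{F-F^*\circ\pi}+\frac1{\epsilon^2}\int_{\{t<2\epsilon^2\}}\abs{u-\varphi}\to0.
\]
Near $\Sigma$, a test function satisfies $v=-\rho D_\nu v+o(\rho)$ and $Dv=\nu D_\nu v+o(1)$. So, with $r=\rho/\epsilon$,
\[
D_{ij}\bigl(\chi(r)v\bigr)=\chi(r)D_{ij}v-\epsilon^{-1}\bigl(2\chi'(r)+r\chi''(r)\bigr)\nu_i\nu_jD_\nu v+o(\epsilon^{-1})1_{\{\rho<2\epsilon\}}.
\]
We have $\int_0^\infty(2\chi'+r\chi'')\,dr=1$. Also $Dv_\epsilon$ is uniformly bounded, and the lower order terms are integrable. Testing with $v_\epsilon$ and letting $\epsilon\to0$, we obtain \eqref{weak}. \qed

\begin{remark}\label{rem-same}
The last computation is valid in a $C^{1,1}$ cylinder. There it shows that $u$ satisfies the integral identity defining adjoint solutions in \cite[Definition 1.3]{DEK}, with lateral datum $h+(\bA\nu\cdot\nu)^{-1}\mathbf g\nu\cdot\nu$. Under the hypotheses of the last assertion of \cite[Theorem 1.4]{DEK}, the corresponding $h$ is continuous. Under the hypotheses of \cite[Theorem 1.1]{DEK}, the solution of Theorem~\ref{thm-d} lies in $\mathcal H^1_2$, where solutions are unique by the energy inequality. So in both cases our solutions are the ones considered in \cite{DEK}.
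\end{remark}

\section{Further remarks on the oscillation conditions}\label{sec5}
\subsection{An example}\label{sec:ex}
Let $0\ne\phi\in C_c^\infty(B_1)$, let $x_j=2^{-j}e_1$, and let $\epsilon_j>0$ be any sequence tending to zero. Put
\[
g(x)=\sum_{j\ge4}\epsilon_j\phi_j(x),\qquad\phi_j(x)=\phi(4^j(x-x_j)).
\]
Then $I_{\phi_j}(X)\le N\min(1,(4^j\abs{x-x_j})^{-n})$. For each $x$, we have $\abs{x-x_j}\ge2^{-j-2}$ for all but at most one $j$. Hence the terms with $j\ge j_0$ contribute at most $N\sup_{j\ge j_0}\epsilon_j$ to $I_g(X)$. The remaining terms are smooth, so $g\in\KMOo$. On the other hand, $\sup_X\omega_g(X,4^{-j})\ge\epsilon_j/N$. For $\epsilon_j=1/\log j$, no positive power of $\sup_X\omega_g(X,r)$ is a Dini function.

\subsection{Proof of Theorem~\ref{thm-sharp}}
Let $\Gamma_0$ be the heat kernel. Choose $\phi\in C_c^\infty((-1,-\frac12)\times B_1)$ with $D_{11}(\Gamma_0*\phi)(0)=1$. For $Y\in S$ put
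\[
\phi_{Y,j}(X)=\mu(Y,2^{-j})\,\phi\bigl(4^j(t-s),2^j(x-y)\bigr).
\]
The oscillation $\omega_{\phi_{Y,j}}(X,r)$ vanishes unless $\abs{X-Y}\le r+2^{-j}$, and it is at most $N\mu(Y,2^{-j})\min(2^jr,(2^jr)^{-n-2})$. By \eqref{gauge},
\begin{equation}\label{bump}
\omega_{\phi_{Y,j}}(X,r)\le N\mu(X,r)\min\bigl(2^jr,(2^jr)^{-1}\bigr)^{1-\alpha}.
\end{equation}

If $\theta(\delta)\not\to0$, there are $\epsilon>0$, points $X_l\in S$, and finite sets $J_l\subset\mathbb N$ with $\max J_l<\min J_{l+1}$ such that
\[
\sigma_l:=\sum_{j\in J_l}\mu(X_l,2^{-j})\ge\epsilon.
\]
If $\theta(1)=\infty$, we can also arrange that $\sigma_l\to\infty$. We may assume that $X_l\to X_*=(t_*,x_*)$. Let
\[
g_l=\chi_l(t)\sum_{j\in J_l}\phi_{X_l,j},\qquad U_l=D_{11}(\Gamma_0*g_l),
\]
where $0\le\chi_l\le1$ is smooth, vanishes near $t_*$, and equals $1$ outside a short interval. The terms of $g_l$ have disjoint supports, so $\abs{g_l}\le N$. The function $U_l$ is continuous. Without the factor $\chi_l$ it would equal $\sigma_l$ at $X_l$, and we take the interval so short that $U_l(X_l)>\sigma_l/2$. Also $U_l$ vanishes at all times preceding the support of $g_l$. Hence there are points $Y_l,Y_l'\ne X_*$, tending to $X_*$, with
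\[
U_l(Y_l)>\sigma_l/2,\qquad U_l(Y_l')=0.
\]

The supports of the $g_l$ shrink to $X_*$ and avoid $\{t=t_*\}$, and $U_l\to0$ uniformly outside every neighborhood of $X_*$. We can thus choose a subsequence inductively so that the supports are disjoint and lie in $\Omega_T$, the series $U=\sum U_l$ converges locally uniformly off $X_*$, and
\[
\sum_{i\ne l}\abs{U_i(Y_l)-U_i(Y_l')}\le\epsilon/4\quad\text{for every }l.
\]
For the terms with $i<l$ we use here the continuity of $U_i$ at $X_*$.

The function $g=\sum g_l$ is bounded. Multiplication by $\chi_l(t)$ does not increase $\omega$, and each index $j$ occurs at most once. So \eqref{bump} gives $\omega_g\le N\mu$. The function $U=D_{11}(\Gamma_0*g)$ is continuous off $X_*$, and $U(Y_l)-U(Y_l')\ge\sigma_l/4$. Therefore $U$ has no continuous representative near $X_*$, and it is not essentially bounded there if $\sigma_l\to\infty$. Multiplying $g$ by a small constant, we obtain $\omega_g\le\mu$ and $\abs{g}\le1$.

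For $k=2,1,0$ take the datum $g$, $ge_1$, or $ge_1\otimes e_1$. Then $u-\Gamma_0*D_1^{2-k}g$ is caloric in $\Omega_T$, so $D_1^ku-U$ is smooth there. This proves the first two assertions.

For the last one it suffices to take $m=2$. Let $a^{ij}=\delta^{ij}I$, except that $a^{11}=\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$. Then \eqref{LH} holds and $\omega_\bA\le\mu$. Choose $u_2\in C_c^\infty(\Omega_T)$ with $D_1^ku_2=1$ on the support of $g$. With $u$ as above, the pair $(u,u_2)$ solves the system with the smooth right-hand side $(0,\partial_tu_2-\Delta u_2)$. \qed

\begin{thebibliography}{99}

\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, \emph{On the boundary point principle for divergence-type equations}, Rend. Lincei Mat. Appl. \textbf{30} (2019), 677--699.

\bibitem{CDK} S. Cho, H. Dong, and S. Kim, \emph{On the Green's matrices of strongly parabolic systems of second order}, Indiana Univ. Math. J. \textbf{57} (2008), 1633--1677.

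\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{DEK18} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II}, Math. Ann. \textbf{370} (2018), 447--489.

\bibitem{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators}, J. Evol. Equ. \textbf{21} (2021), 4641--4702; arXiv:1912.08762.

\bibitem{DJ} H. Dong and S. Jeon, \emph{Degenerate or singular parabolic systems with partially DMO coefficients: the Dirichlet problem}, arXiv:2507.22663.

\bibitem{DK11} H. Dong and D. Kim, \emph{On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 889--941.

\bibitem{DK17} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

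\bibitem{DKL} H. Dong, S. Kim, and S. Lee, \emph{Estimates for fundamental solutions of parabolic equations in non-divergence form}, J. Differential Equations \textbf{340} (2022), 557--591.

\bibitem{DX} H. Dong and L. Xu, \emph{Gradient estimates for divergence form parabolic systems}, arXiv:2005.08157.

\bibitem{DZ} H. Dong and H. Zhang, \emph{Schauder estimates for higher-order parabolic systems with time irregular coefficients}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 47--74; arXiv:1307.5013.

\bibitem{Du} K. Du, \emph{Schauder estimates and classical solutions of the Dirichlet problem for stochastic parabolic equations}, arXiv:2604.17973.

\bibitem{Kim} S. Kim, \emph{Recent progress on second-order elliptic and parabolic equations in double divergence form}, arXiv:2504.04892.

\bibitem{KN} V. A. Kozlov and A. I. Nazarov, \emph{The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients}, Math. Nachr. \textbf{282} (2009), 1220--1241; arXiv:0904.2281.

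\bibitem{Li92} G. M. Lieberman, \emph{Intermediate Schauder theory for second order parabolic equations. IV. Time irregularity and regularity}, Differential Integral Equations \textbf{5} (1992), 1219--1236.

\bibitem{LM} E. Lindgren and R. Monneau, \emph{Pointwise estimates for the heat equation. Application to the free boundary of the obstacle problem with Dini coefficients}, arXiv:1108.3161.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations \textbf{250} (2011), 1137--1168.

\end{thebibliography}
\end{document}
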